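\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Median Decoding for Polymer-Based Data Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\markboth{December~2026}{Median Decoding for Polymer-Based Data Storage}
\maketitle

\begin{abstract}
In a standard model of polymer-based storage, a binary string is read through the multiset of the compositions of its substrings. Pattabiraman, Gabrys and Milenkovic showed that $k$ information bits can be protected against $t$ arbitrary composition errors with $\cO(t^2\log k)$ redundant bits and cubic decoding time. We give a short, elementary proof of their theorem, which also lowers the redundancy to $\frac12\log k+4t+4$. The codestrings start with $2t$ zeros and end with $2t$ ones, and in the part between them no prefix outweighs the suffix of the same length. The decoder works inward from both ends. At every step, each of $2t+1$ substring lengths reveals the next pair of bits through the two medians of the compositions not yet accounted for, so a majority vote removes the errors. The same decoder applies to the Catalan-based codes of these authors, for which they left open the existence of an algorithm that is polynomial in both the length and the number of errors.
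\end{abstract}

\section{Introduction}

A synthetic polymer can record a binary string by using monomers of two different masses for the two bits~\cite{alouahabi}. A tandem mass spectrometer reads the string by breaking copies of the polymer and weighing the fragments. The mass of a fragment reveals its \emph{composition}, that is, how many $0$s and $1$s it contains, but not the order of these bits or the position of the fragment. We work in the model of Acharya, Das, Milenkovic, Orlitsky and Pan~\cite{acharya}, in which the reader obtains one composition for every substring.

Pattabiraman, Gabrys and Milenkovic~\cite{pgm,gpm} developed error-correcting codes for this model. Their main theorem provides codes of length $n$ with $k$ information bits that correct any $t$ wrong compositions, have redundancy $\cO(t^2\log k)$, and are decoded in time $\cO(n^3)$. Its proof represents a string by a bivariate polynomial and evaluates that polynomial on a grid over a finite field. The evaluations are protected by a BCH code and stored in the parities of cumulative weights. The decoder repairs the compositions by two rounds of Reed--Solomon decoding and then runs the Backtracking algorithm of~\cite{acharya}. A second construction in~\cite{pgm} pads Catalan strings with $0$s and $1$s. It needs only $\cO(\log k+t)$ redundant bits, but it is decoded by exhaustive search in time $\cO(n^{3+3t})$.

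Later work treats other errors and other readouts. Banerjee, Wachter-Zeh and Yaakobi~\cite{banerjee} consider inserted and deleted compositions. Ye and Elishco~\cite{ye} study reconstruction from a part of the compositions, and Gupta and Mahdavifar~\cite{gupta} obtain larger codes and a faster algorithm in the error-free case. Chen~\cite{chen} corrects errors when only prefixes and suffixes are read. To our knowledge, these works do not answer the following questions.

\textbf{Q1.} \emph{Can the main theorem of~\cite{pgm} be proved directly, without polynomials or auxiliary error-correcting codes?}

\textbf{Q2.} \emph{Can $t$ arbitrary composition errors be corrected with redundancy $\cO(\log k+t)$ in time polynomial in both $n$ and $t$?} This question was raised in~\cite{pgm,gpm}.

A single observation about medians, Lemma~\ref{lem:median}, gives a positive answer to both. It makes error correction and string reconstruction one procedure, and it replaces all of the algebra described above as well as the case analysis behind the Catalan-based codes.

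That lemma and the resulting decoder are our contribution; the other ingredients are known. The codebook is a minor variant of the shifted Catalan--Bertrand codebook of~\cite[Sec.~IV-B]{pgm}, which is used there together with a Reed--Solomon code against asymmetric errors. The idea that padding forces two codestrings to disagree at several consecutive substring lengths also comes from~\cite{pgm}. Working inward from both ends while discarding explained measurements goes back to~\cite{skiena,acharya}, and voting with the help of earlier decisions is in the spirit of threshold decoding~\cite{massey}. The encoder combines enumerative coding~\cite{cover} with a correspondence between strings and walks of the kind given in~\cite{gupta}. We prove everything that we use.

Section~\ref{sec:ps} fixes the notation and states the results. Section~\ref{sec:code} describes the code and its encoder, and Section~\ref{sec:ecc} describes the decoder and completes the proof. Section~\ref{sec:open} lists remaining questions.

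\section{Problem Statement}\label{sec:ps}

Let $\bs=s_1\ldots s_n$ be a binary string, and let $w=\wt(\bs)$ be its weight, i.e., its number of $1$s. Once the length of a substring is given, its composition is determined by its weight. We therefore let $C_\ell(\bs)$, for $1\le\ell\le n$, denote the multiset of the \emph{weights} of the $n-\ell+1$ substrings of length $\ell$. Together, these multisets form the \emph{composition multiset} of $\bs$.

For $0\le a\le n$, let $p_a$ be the weight of the first $a$ bits of $\bs$, and let $q_a$ be the weight of its last $a$ bits. Both sequences start at $0$ and increase by $0$ or $1$ at each step. A substring of length $n-r$ is obtained by deleting $a$ bits on the left and $b$ bits on the right, where $a+b=r$. Hence, as multisets,
\begin{equation}\label{eq:level}
\{w-c : c\in C_{n-r}(\bs)\}=\{p_a+q_b : a,b\ge0,\ a+b=r\},\qquad 0\le r<n.
\end{equation}

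The decoder receives multisets $\tilde C_1,\ldots,\tilde C_n$. A \textbf{composition error} replaces one composition by another of the same length. In~\cite{pgm}, unrestricted patterns of such errors are called \emph{symmetric}, and \emph{asymmetric} patterns are a special case. We call a length $\ell$ \textbf{corrupted} if $\tilde C_\ell\ne C_\ell(\bs)$. Since $t$ composition errors corrupt at most $t$ lengths, it suffices to handle $t$ corrupted lengths. Errors are counted in this way for prefix-suffix readouts in~\cite{chen}.

A code of length $n$ with $k$ information bits has \emph{redundancy} $n-k$. Logarithms are to base $2$. Operations on $\cO(\log n)$-bit integers have unit cost, and operations on longer integers are charged per bit. Each $\tilde C_\ell$ is stored as the array of the multiplicities of $0,\ldots,\ell$. These arrays can be filled from a list of $\binom{n+1}{2}$ compositions in time $\cO(n^2)$. All implied constants are absolute; in particular, they do not depend on $t$.

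Our goal is the following result.

\begin{theorem}[{\cite[Theorem~4]{pgm}}]\label{thm:pgm}
For $k\ge2$ and $t\ge1$, there is an efficiently encodable code with $k$ information bits and redundancy $\cO(t^2\log k)$ that corrects $t$ symmetric composition errors in time $\cO(n^3)$.
\end{theorem}

We prove it in a stronger form.

\begin{theorem}\label{thm:main}
For all $k\ge1$ and $t\ge0$, there is an explicit code with $k$ information bits and redundancy at most
\[
\tfrac12\log k+4t+4
\]
for which the information string can be recovered whenever at most $t$ lengths are corrupted. Encoding and decoding take time $\cO(n^3)$.
\end{theorem}

For $k\ge2$ and $t\ge1$ this redundancy is at most $9t\log k$, so Theorem~\ref{thm:pgm} follows. The other four principal results of~\cite{pgm} follow as well. Theorems~1 and~2 there allow redundancy $\frac12\log k+5$ for $t=0$ and $\frac12\log k+13$ for $t=1$. Theorem~3 allows redundancy $\cO(t\log k)$ and time $\cO(2^tn^3)$ for asymmetric errors, and Theorem~5 allows redundancy $\cO(\log k+t)$ and time $\cO(n^{3+3t})$.

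\subsection{Technical Background}

A \emph{walk} of length $N$ is a sequence of steps $x_1,\ldots,x_N\in\{-1,+1\}$, and its \emph{heights} are the partial sums of the steps. A walk is \emph{nonnegative} if all its heights are. We need one classical count; see~\cite[Ch.~III]{feller}.

\begin{proposition}\label{prop:ballot}
For even $N\ge2$, there are $\binom{N}{N/2}\ge 2^N/\sqrt{2N}$ nonnegative walks of length $N$.
\end{proposition}

\begin{proof}
Negating all steps after the first visit to $-1$ is a bijection from the walks that visit $-1$ and end at a height $\ge0$ to the walks that end at a height $\le-2$. The latter are as numerous as the walks that end at a height $\ge2$. All final heights are even, so the nonnegative walks are as numerous as the walks that end at $0$. For the inequality, the quantity $\sqrt h\,4^{-h}\binom{2h}{h}$ equals $\frac12$ at $h=1$, and it is multiplied by $(2h+1)/(2\sqrt{h(h+1)})\ge1$ when $h$ increases by one.
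\end{proof}

\section{Reconstruction Codes}\label{sec:code}

Write $\mathbf 0_m$ and $\mathbf 1_m$ for runs of $m$ zeros and $m$ ones. For $m\ge0$ and even $n>2m$, let
\begin{equation}\label{eq:code}
\cS(n,m)=\big\{\bs=\mathbf 0_m\,\bu\,\mathbf 1_m\in\{0,1\}^n \;:\; q_i\ge p_i+m \text{ for all } m\le i\le n/2\big\}.
\end{equation}
The inequalities say that, up to the midpoint, no prefix of $\bu$ is heavier than the suffix of $\bu$ of the same length. The two runs give
\begin{equation}\label{eq:pad}
p_j=0\quad\text{and}\quad q_j=j\qquad\text{for } 0\le j\le m.
\end{equation}

\begin{lemma}\label{lem:enc}
Let $k\ge1$ and $m\ge0$. Let $N$ be the least even integer with $N\ge k+\frac12\log k+2$, and let $n=N+2m$. There is an injection $\{0,1\}^k\to\cS(n,m)$ that can be computed and inverted in time $\cO(n^3)$.
\end{lemma}

\begin{proof}
We first map the information string to a nonnegative walk. Let $T(r,h)$ be the number of ways to take $r$ steps from height $h$ while staying nonnegative. Then $T(\cdot,-1)=0$, and for $h\ge0$ and $r\ge1$,
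\[
T(0,h)=1,\qquad T(r,h)=T(r-1,h-1)+T(r-1,h+1).
\]
The entries with $r+h\le N$ are found by $\cO(N^2)$ additions of $\cO(N)$-bit integers. Since $N\le8k$, Proposition~\ref{prop:ballot} gives $T(N,0)\ge2^N/(4\sqrt k)\ge2^k$.

Read the information string as an integer $0\le z<2^k$ and start at height $0$ with $N$ steps left. At height $h$ with $r$ steps left, step down if $z<T(r-1,h-1)$; otherwise subtract $T(r-1,h-1)$ from $z$ and step up. This rule preserves $0\le z<T(r,h)$. Thus the resulting walk $x_1,\ldots,x_N$ is nonnegative, and $z=0$ at the end. The original integer is the sum of the subtracted entries, and these are determined by the walk.

Next, write the steps alternately at the two ends of a string $\bu$ of length $N$:
\[
u_a=\frac{1-x_{2a-1}}{2},\qquad u_{N+1-a}=\frac{1+x_{2a}}{2},\qquad 1\le a\le N/2.
\]
This map is invertible, and $\bs=\mathbf 0_m\,\bu\,\mathbf 1_m$ satisfies $q_{m+a}-p_{m+a}=m+\frac12(x_1+\dots+x_{2a})\ge m$ for $0\le a\le N/2$. Hence $\bs\in\cS(n,m)$. Given the table, both directions take time $\cO(n^2)$.
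\end{proof}

\section{Error-Correcting Reconstruction Codes}\label{sec:ecc}

\subsection{The Median Lemma}

Let $\bs\in\cS(n,m)$ and $0\le j\le m<i\le n/2$, so that $i+j<n$. Suppose that we know $w$ and the first and last $i-1$ bits of $\bs$. Among the sums in~\eqref{eq:level} with $r=i+j$, we can then compute those with $a,b<i$. Removing them leaves the multiset
\[
R_{i,j}=\{p_a+q_b : a,b\ge0,\ a+b=i+j,\ \max(a,b)\ge i\}.
\]
The lower and upper \emph{medians} of a multiset of size $2j+2$ are its $(j+1)$-st and $(j+2)$-nd smallest elements.

\begin{lemma}\label{lem:median}
The multiset $R_{i,j}$ has $2j+2$ elements. Its lower median is $p_i+j$ and its upper median is $q_i$.
\end{lemma}

\begin{proof}
There are $j+1$ pairs $(a,b)$ with $a\ge i$ and $j+1$ pairs with $b\ge i$. No pair is of both kinds, because $j<i$. We have
\begin{align*}
a\ge i:&\qquad p_a+q_b\le p_i+(a-i)+b=p_i+j,\\
b\ge i:&\qquad p_a+q_b\ge q_i.
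\end{align*}
By~\eqref{eq:pad}, the first bound is attained at $(a,b)=(i,j)$ and the second at $(a,b)=(j,i)$. By~\eqref{eq:code}, $p_i+j\le p_i+m\le q_i$. So the pairs of the first kind give the lower half of $R_{i,j}$, with maximum $p_i+j$, and those of the second kind give the upper half, with minimum $q_i$.
\end{proof}

\subsection{The Decoder}

By Lemma~\ref{lem:median}, any one of the $m+1$ lengths $n-i,\ldots,n-i-m$ suffices to find $(p_i,q_i)$. We let these lengths vote. A length abstains if the computation prescribed for it cannot be carried out.

\medskip
\hrule
\smallskip
\noindent\textbf{Decoder} for $\cS(n,m)$.

\noindent\textbf{Input:} multisets $\tilde C_1,\ldots,\tilde C_n$. \qquad \textbf{Output:} a string $\bs$.
\smallskip
\hrule
\smallskip
\begin{enumerate}
\item Let $w$ be the most frequent of the votes $\max\tilde C_{n-j}$, $0\le j\le m$. Set $p_j=0$ and $q_j=j$ for $0\le j\le m$.
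\item For $i=m+1,\ldots,n/2$:
\begin{enumerate}
\item For each $0\le j\le m$, form the multiset $\{w-c:c\in\tilde C_{n-i-j}\}$, and remove one copy of $p_a+q_b$ for every pair with $a+b=i+j$ and $a,b<i$. If $2j+2$ elements remain, with medians $\mu\le\nu$, cast the vote $(\mu-j,\nu)$.
\item Let $(p_i,q_i)$ be the most frequent vote.
\end{enumerate}
\item Output $s_i=p_i-p_{i-1}$ and $s_{n+1-i}=q_i-q_{i-1}$ for $1\le i\le n/2$.
\end{enumerate}
\smallskip
\hrule
\medskip

\begin{lemma}\label{lem:dec}
If $\bs\in\cS(n,m)$ and at most $m/2$ lengths are corrupted, then the decoder outputs $\bs$ in time $\cO((m+1)n^2)$.
\end{lemma}

\begin{proof}
Every round of voting involves $m+1$ distinct lengths, and more than half of them are uncorrupted. It therefore suffices to check that uncorrupted lengths vote correctly. In Step~1, we have $\max C_{n-j}(\bs)=w$, since deleting $j\le m$ leading zeros does not change the weight. The initial values of $p_j$ and $q_j$ are correct by~\eqref{eq:pad}. In Step~2, assume inductively that all earlier decisions are correct. By~\eqref{eq:level}, an uncorrupted length $n-i-j$ produces $R_{i,j}$, and by Lemma~\ref{lem:median} it votes for the true pair $(p_i,q_i)$.

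A vote requires $\cO(n)$ updates and one scan of an array of multiplicities, and it is compared with the other votes of its round in time $\cO(n)$. There are at most $(m+1)n$ votes in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=2t$ and encode by Lemma~\ref{lem:enc}. The redundancy is $N+4t-k<\frac12\log k+4t+4$. By Lemma~\ref{lem:dec}, the codestring is recovered in time $\cO((t+1)n^2)$, which is $\cO(n^3)$ because $4t<n$. Inverting the injection of Lemma~\ref{lem:enc} gives the information string.
\end{proof}

\begin{example}
Let $t=1$ and $\bs=00\,010110\,11\in\cS(10,2)$, so that $w=5$. Without errors, the round $i=3$ runs as follows, with the medians in bold.
\[
\begin{array}{c|c|c|c|c}
j & C_{7-j}(\bs) & \text{removed sums} & R_{3,j} & \text{vote}\\ \hline
0 & 3,3,4,5 & 1,2 & \mathbf{0},\mathbf{2} & (0,2)\\
1 & 2,3,3,4,4 & 2 & 1,\mathbf{1},\mathbf{2},3 & (0,2)\\
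2 & 1,2,3,3,3,4 & \text{none} & 1,2,\mathbf{2},\mathbf{2},3,4 & (0,2)
\end{array}
\]
If one weight $3$ in $C_6(\bs)$ is misread as $2$, the middle row yields $1,\mathbf{1},\mathbf{3},3$ and votes for $(0,3)$. The other two rows outvote it, and the decoder correctly finds $s_3=s_8=0$.
\end{example}

\subsection{Catalan-Based Codes and Missing Multisets}

The code $\mathcal C(n,t)$ of~\cite[Sec.~V]{pgm} consists of the strings $\mathbf 0_{4t+1}\,\bu\,\mathbf 1_{4t+1}$ of length $n$ in which $\bu$ is a Catalan string. This means that $\bu$ has equally many $0$s and $1$s, and that no prefix of $\bu$ has more $1$s than $0$s. It is shown there to correct $t$ errors. Our decoder handles twice as many, with no change to the code.

\begin{corollary}
For $t\ge1$ and even $n>8t+2$, every string of $\mathcal C(n,t)$ can be recovered from $2t$ composition errors in time $\cO(tn^2)$.
\end{corollary}

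\begin{proof}
In a Catalan string, the prefix of length $a$ has weight at most $a/2$ and the suffix of length $a$ has weight at least $a/2$. Hence $\mathcal C(n,t)\subseteq\cS(n,4t+1)$, and Lemma~\ref{lem:dec} applies.
\end{proof}

The decoder also tolerates the loss of entire multisets $C_\ell$, a type of error studied in~\cite{banerjee}. Suppose that $f$ multisets are missing and $e$ other lengths are corrupted. The missing lengths abstain, so every round has at least $m+1-e-f$ correct votes and at most $e$ wrong ones. Decoding of $\cS(n,m)$ thus succeeds whenever $2e+f\le m$.

\section{Open Problems}\label{sec:open}

Our argument does not address the following questions.
\begin{itemize}
\item The term $\frac12\log k$ pays only for the inequalities in~\eqref{eq:code}. Can $t$ errors be corrected efficiently with a redundancy that depends on $t$ alone?
\item The decoder treats a length with one wrong composition in the same way as a length whose compositions are all wrong. If errors are counted individually, can the term $4t$ be replaced by one that is sublinear in $t$?
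\end{itemize}

\end{document}
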